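\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ve}{\varepsilon}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}

\title[Density of parabolic Anderson random fields]{Exact and uniform asymptotics of the density of parabolic Anderson random fields}
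\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho(t,x;y)$ be the density of the solution to $\partial_tu=\frac12\Delta u+u\diamond\dot W$. The Gaussian noise may be white or colored, in time and in space, and the initial datum is a nonnegative measure. We prove that $-\log\rho$, suitably normalized, is equivalent to the least Cameron--Martin energy needed to steer the solution to the value $y$. The equivalence is uniform in $t$ and $y$. It covers $y\to\infty$, $y\to0+$, $t\to0+$, and both far tails as $t\to\infty$. It yields two-sided bounds for every $y>0$ and, for homogeneous spatial covariances, a right tail constant which does not depend on the initial datum. We also find an equivalent of $\rho$ itself at every level $y>0$, with no non-degeneracy assumption, for weak noise and, in the self-similar case, for small time.
\end{abstract}
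\maketitle

\section{Introduction}

Consider a centered Gaussian noise $\dot W$ on $\RR_+\times\RR^d$, defined on a probability space $(\Omega,\mathcal F,P)$, with covariance
\[
\EE\big[\dot W(s,x)\dot W(t,y)\big]=\gamma_0(t-s)\gamma(x-y).
\]
The two factors are nonnegative. They behave like $|t|^{-\alpha_0}$ and $|x|^{-\alpha}$ in the averaged sense of Hypothesis \ref{h.noise}, where $0\le\alpha_0\le1$ and $0<\alpha<2$. Space-time white noise corresponds to $d=\alpha_0=\alpha=1$. We study the equation
\begin{equation}\label{e.pam}
\frac{\partial u}{\partial t}=\frac12\Delta u+\ell\,u\diamond\dot W,\qquad u(0,\cdot)=u_0,
\end{equation}
where $\ell>0$, $\diamond$ is the Wick product and $u_0$ is a nonnegative measure. We write $p_t$ for the heat kernel and put
\[
\kappa=\frac{4-2\alpha_0-\alpha}2,\qquad \theta=\frac{2-\alpha}2 .
\]

Hu and L\^e \cite{HL} treated the case where $\ell=1$ and $u_0$ lies between two positive constants. They proved that $u(t,x)$ has a density $\rho(t,x;y)$. Their main result \cite[Theorem 6.1]{HL} places $-\log\rho$ between two constant multiples of $t^{-\kappa}(\log y)^{(4-\alpha)/2}$, for $t\le T$ and large $y$. For small $y$ they obtained an upper bound of the form $\exp\{-c(\log y)^2\}$ \cite[Theorem 6.3]{HL}. This leaves three questions.
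\begin{enumerate}[(I)]
\item Does $\log\rho$ have an exact equivalent?
\item In which range of $(t,y)$ is this equivalent valid?
\item Is there an equivalent for $\rho$ itself?
\end{enumerate}

For $h$ in the Cameron--Martin space of the noise, let $u^h(t,x)=\EE[u(t,x)e^{W(h)-|h|^2/2}]$. This is the solution of \eqref{e.pam} with $\dot W$ replaced by the deterministic potential $(\gamma_0\otimes\gamma)*h$. Define
\begin{equation}\label{e.notation}
\cI(t,x;y)=\inf\Big\{\tfrac12|h|^2:\ u^h(t,x)=y\Big\},\quad
v=\log\frac y{p_t*u_0(x)},\quad \ve=\ell t^{\kappa/2},\quad \omega=\ve+\ve^{2/\theta}.
\end{equation}
Our answer to (I) and (II) is the formula (Theorem \ref{t.main})
\begin{equation}\label{e.intro1}
\log\big(\ve y\,\rho(t,x;y)\big)=-(1+o(1))\,\cI(t,x;y)\qquad\text{as }|v|/\omega\to\infty .
\end{equation}
Under the assumptions of \cite{HL} it holds uniformly in $t>0$, $x\in\RR^d$, $y>0$ and $\ell>0$. It needs no exact scaling of the covariance, and the scale $\omega$ cannot be lowered in general (Remark \ref{r.range}). For $\ell=1$, $t\le T$ and \emph{every} $y>0$ we deduce
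\begin{equation}\label{e.intro2}
\frac{c}{t^{\kappa/2}y}\,e^{-Ct^{-\kappa}\Psi(v)}\le\rho(t,x;y)\le\frac{C}{t^{\kappa/2}y}\,e^{-ct^{-\kappa}\Psi(v)},
\qquad
\Psi(v)=\begin{cases}v^2(1+v)^{-\alpha/2},&v\ge0,\\ v^2(1+|v|)^{\alpha/2},&v\le0.\end{cases}
\end{equation}
So the true exponent of the left tail is $(4+\alpha)/2$. If $\gamma$ is homogeneous, \eqref{e.intro1} gives the exact constant of the right tail, and it is the same for all initial data (Theorem \ref{t.right}).

As for (III), we show that for homogeneous covariances, constant $u_0$ and every $y>0$,
\begin{equation}\label{e.intro3}
\rho(t,x;y)\sim A\,\ve^{-\varsigma}|\log\ve|^{j}\,e^{-\cI(t,x;y)}\qquad\text{as }t\to0+ .
\end{equation}
Here $A>0$, the rational number $\varsigma\ge1$ and the integer $j\ge0$ may depend on $y$. There is a $y_*>u_0$ such that for all $y<y_*$ we have $\varsigma=1$, $j=0$, and an explicit formula for $A$. The same holds as $\ell\to0$ for general covariances and initial data (Theorem \ref{t.small}).

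Let us discuss earlier work. For noises which are white in time, smoothness and positivity of the density are studied in \cite{MN,CH}. X. Chen \cite{XC16} found the exact constant in the right tail \emph{probability}, for data bounded above and below, when the noise is white in time or the product is of Stratonovich type. Related moment asymptotics are in \cite{CHSX,XC17}. The variational constant in Theorem \ref{t.right} is his, in a different normalization.

More is known for space-time white noise. Ganguly and Hegde \cite{GH} proved sharp right tail bounds on the density for the Dirac datum. The sharp left tail probability is due to Corwin and Ghosal \cite{CG} for the Dirac datum and to Pu \cite{Pu} for constant data. These results use exact solvability. Lin and Tsai \cite{LT} proved the small-time large deviation principle. The physics literature predicts that the far tails of the small-time rate function remain valid at all times, see for instance \cite{MKV}. Formula \eqref{e.intro1} confirms this, at the level of densities and for all the noises above. Small noise expansions of densities of parabolic SPDEs were studied by Malliavin calculus in \cite{KMS}.

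Our approach does not use the Malliavin covariance. Since $\log u(t,x)$ is a convex function of the noise, Ehrhard's inequality \cite{Eh} shows that it has the law of $\psi(G)$, with $G$ standard normal and $\psi$ convex. Estimates on a convex function pass to its derivative, so it is enough to estimate $\psi$. This rearrangement goes back at least to Paouris and Valettas \cite{PV}. We also use a convexity theorem of W.-K. Chen \cite{WKC}. Liu and Xie \cite{LX} have applied both tools to moments of polymer partition functions.

The main work is to compare $\psi$ with a deterministic function, uniformly in $\ve$. On the right we combine isoperimetry, as in \cite{Le}, with a bound for a fixed number of replicas. On the left we replace the small spatial scales of the noise by a noise which is white in time, by the comparison argument of \cite{Ka}, and show that these scales average out. For \eqref{e.intro3} we follow Laplace's method on Gaussian space \cite{BA,KS,FK}, and treat degenerate minimizers by reduction to a finite-dimensional integral with analytic phase.

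Some questions remain open here. For fixed $t$ and $y\to\infty$ we obtain an equivalent of $\rho$ only in terms of the tail probability. We do not decide whether $(\varsigma,j)\ne(1,0)$ actually occurs in \eqref{e.intro3}. As in \cite{HL}, covariances which change sign are excluded.

The paper is organized as follows. Section \ref{s.pre} contains the hypotheses and the basic tools. Sections \ref{s.right} and \ref{s.left} treat the right and the left tail probabilities. The main theorems are stated and proved in Section \ref{s.density}.

\section{Preliminary}\label{s.pre}

The following two assumptions are in force throughout.

\begin{hypothesis}\label{h.noise}
Each of $\gamma_0$ and $\gamma$ is a Dirac mass at $0$ or a nonnegative locally integrable function. Both are nonnegative definite, and $\gamma(x)=\int e^{ix\cdot\xi}\mu(d\xi)$. There is a constant $C_0$ such that for all $s>0$
\[
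C_0^{-1}s^{1-\alpha_0}\le\int_{-s}^s\gamma_0\le C_0s^{1-\alpha_0},\qquad
C_0^{-1}s^{-\alpha/2}\le\Gamma(s):=p_s*\gamma(0)\le C_0s^{-\alpha/2}.
\]
\end{hypothesis}

\begin{hypothesis}\label{h.data}
$u_0$ is a nonzero nonnegative measure with $p_s*u_0<\infty$ for all $s>0$. The point $(t,x)$ satisfies $p_{2t}*u_0(x)\le C_1\,p_t*u_0(x)$.
\end{hypothesis}

\begin{remark}
The noises of \cite{HL} satisfy Hypothesis \ref{h.noise}. We do not need the convolution square roots assumed in \cite[Hypothesis 4.1]{HL}. At a fixed point $(t,x)$, the inequality in Hypothesis \ref{h.data} always holds with some $C_1$. If $u_0$ lies between two positive constants, one $C_1$ serves for all $(t,x)$.
\end{remark}

\textbf{Convention.} Unless we say otherwise, the constants $c,C$ and those implicit in $\asymp$ and $O(\cdot)$ depend only on $d,\alpha_0,\alpha,C_0,C_1$. Further dependence is shown by a subscript. Relative entropy is denoted by $H(\cdot|\cdot)$, and $p'$ is the conjugate exponent of $p$. The standard normal distribution function and density are $\Phi$ and $\phi$.

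Equation \eqref{e.pam} has a unique square integrable solution, given by its Wiener chaos expansion \cite{HHNT,BC}. We reverse time, center space at $x$, and divide time by $t$ and space by $\sqrt t$. The covariances become $t^{\alpha_0}\gamma_0(t\,\cdot)$ and $t^{\alpha/2}\gamma(\sqrt t\,\cdot)$, which satisfy Hypothesis \ref{h.noise} with the same $C_0$. From now on $\gamma_0,\gamma,\mu,\Gamma,W$ denote the rescaled objects. Let $Q$ be convolution by $\gamma_0\otimes\gamma$. Let $\cH$ be the Hilbert space generated by functions on $[0,1]\times\RR^d$ with $\langle f,f'\rangle=\int f\,Qf'$. Young's inequality in time gives
\begin{equation}\label{e.young}
|f|^2\le C_0\int_0^1\!\!\int|\hat f(s,\xi)|^2\mu(d\xi)\,ds,
\end{equation}
and similarly for tensor powers.

Let $\nu$ be the law of $B_s=b_s+sB_1$, $0\le s\le1$. Here $b$ is a standard Brownian bridge, and $x+\sqrt tB_1$ is independent of $b$ with law $p_t(x-z)u_0(dz)/p_t*u_0(x)$. Hypothesis \ref{h.data} says that $\EE_\nu e^{|B_1|^2/4}\le2^{d/2}C_1$. Let $f_n(s_1,x_1,\dots,s_n,x_n)$ be the density of $(B_{s_1},\dots,B_{s_n})$, and let $I_n$ be the $n$-th multiple Wiener integral. The chaos expansion reads
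\begin{equation}\label{e.chaos}
Z:=\frac{u(t,x)}{p_t*u_0(x)}=\sum_{n\ge0}\frac{\ve^n}{n!}I_n(f_n).
\end{equation}

Let $T_\delta$ be spatial convolution by $p_\delta$ and let $U_\delta=1-T_\delta$. Both are positive contractions of $\cH$. For a path $B$ put $L^\delta_B(s,x)=p_\delta(x-B_s)$. By \eqref{e.young},
\begin{equation}\label{e.lip}
|L_B^\delta|\le C\delta^{-\alpha/4},\qquad |L_B^\delta-L_{B'}^\delta|\le C\delta^{-1/2-\alpha/4}\|B-B'\|_{L^2[0,1]}.
\end{equation}
For a bounded positive operator $A$ on $\cH$ put
\[
N(A)=\sum_{n\ge0}\frac1{n!}\langle f_n,A^{\otimes n}f_n\rangle .
\]
In particular $\EE Z^2=N(\ve^2)$.

\begin{lemma}\label{l.N}
For all $a,\delta>0$,
\[
\log N(a)\le C(a+a^{1/\theta}),\qquad \log N(aU_\delta)\le C(1+a^{1/\theta})\,a\,\delta^\theta .
\]
\end{lemma}

\begin{proof}
We allow $\delta=\infty$, with $U_\infty=1$. Let $\mu'$ be $(1-e^{-\delta|\xi|^2/2})\mu$ restricted to a large ball, and let $\gamma'$ be its Fourier transform. By \eqref{e.young} and monotone convergence it is enough to bound
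\[
\EE\, e^{C_0a\int_0^1\gamma'(\sqrt2b_s)ds}\le\EE\, e^{2C_0a\int_0^{1/2}\gamma'(\sqrt2b_s)ds}\le\EE\, e^{2C_0a\int_0^{1}\gamma'(w_s)ds},
\]
where $w$ is a Brownian motion. The first inequality is Cauchy--Schwarz and time reversal. The second holds term by term in Fourier variables, because on $[0,\frac12]$ the covariance of $\sqrt2b$ dominates that of $w$.

Put $K(\tau)=\int_0^\tau\Gamma\le C\tau^\theta$. Since $\gamma\ge0$, we have $\int e^{-s|\xi+\xi'|^2/2}\mu(d\xi)\le\Gamma(s)$ for all $\xi'$. Also $\int_0^\tau(\Gamma(s)-\Gamma(s+\delta))ds\le K(\tau\wedge\delta)$. Integrating successively in $\xi_1,\dots,\xi_n$, we get for any starting point of $w$
\[
\frac1{n!}\EE\Big(\int_0^\tau\gamma'(w_s)ds\Big)^n
\le\int_{0=s_0<\dots<s_n<\tau}\int\prod_{i=1}^ne^{-\frac12(s_i-s_{i-1})|\xi_i+\dots+\xi_n|^2}\mu'(d\xi_i)\,ds
\le K(\tau)^{n-1}K(\tau\wedge\delta).
\]
Choose an integer $1/\tau\asymp1+a^{1/\theta}$ with $2C_0aK(\tau)\le\frac12$. The Markov property gives $\log N(aU_\delta)\le4C_0aK(\tau\wedge\delta)/\tau$, which contains both claims.
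\end{proof}

It follows that $N(A)=\lim_{\delta\to0}\EE_{\nu\otimes\nu}\exp\langle L_B^\delta,AL^\delta_{B'}\rangle$, so $\log N$ is convex. It also follows that $L(h)=\lim_{\delta\to0}\langle h,L_B^\delta\rangle$ exists in every $L^p(\nu)$, with $\EE_\nu L(h)^n=\langle f_n,h^{\otimes n}\rangle$. For smooth $h$ we have $L(h)=\int_0^1Qh(s,B_s)ds$, and always $L(T_\delta h)=\langle h,L_B^\delta\rangle$. Define
\[
F(h)=\log\EE_\nu e^{L(h)}=\log\sum_{n\ge0}\frac1{n!}\langle f_n,h^{\otimes n}\rangle .
\]
This function is convex and analytic. Approximating $f_n$ by tensors of finite rank shows that $F$, $\nabla F$ and $\nabla^2F$ are continuous on bounded sets from the weak topology to the norm topology. The Hessian is Hilbert--Schmidt.

We realize $W$ on $\RR^{\mathbb N}$ through an orthonormal basis $(e_i)$ of $\cH$, and put
\begin{equation}\label{e.Zm}
Z_\ve^m(h)=\EE_\nu\exp\Big\{L(h)+\sum_{i\le m}\Big(\ve W(e_i)L(e_i)-\frac{\ve^2}2L(e_i)^2\Big)\Big\}.
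\end{equation}
Let $K_m(B,B')=\sum_{i\le m}L(e_i)(B)L(e_i)(B')$. Expanding the exponential shows that $\EE_{\nu\otimes\nu}e^{aK_m}\le N(a)$ for $a\ge0$.

\begin{lemma}\label{l.entire}
There is a set of probability one, invariant under translations by $\cH$, on which $Z^m_\ve(h)$ converges, uniformly on bounded sets, to an entire function $Z_\ve(h)=Z_\ve(h;W)$ of $(\ve,h)$. This function is bounded on bounded sets, and
\begin{equation}\label{e.shift}
Z_\ve(h;W+h')=Z_\ve(h+\ve h';W)\qquad\text{for all }\ve,h,h'.
\end{equation}
For real arguments it is log-convex in $h$. Almost surely $Z_\ve(0)=Z$ and
\begin{equation}\label{e.series}
Z_\ve(h)=\sum_{n\ge0}\frac1{n!}\langle X_n,h^{\otimes n}\rangle,\qquad X_n=\sum_{j\ge0}\frac{\ve^j}{j!}I_j(f_{j+n})\in\cH^{\otimes n}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\EE|I_j(f_{j+n})|^2=j!|f_{j+n}|^2$. So Lemma \ref{l.N} gives $\EE\sum_{j,n}R^{j+n}|I_j(f_{j+n})|/(j!n!)<\infty$ for every $R$. The conditional expectation of \eqref{e.series} given $W(e_1),\dots,W(e_m)$ is \eqref{e.Zm}. Martingale convergence for the array of coefficients gives almost sure convergence, uniformly on bounded complex sets. Translating $W$ by $h'$ in \eqref{e.Zm} adds to $h$ the projection of $\ve h'$ on the span of $e_1,\dots,e_m$. Hence the set of convergence is invariant and \eqref{e.shift} holds. Log-convexity is H\"older's inequality in \eqref{e.Zm}.
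\end{proof}

The deterministic counterpart of the quantiles of $\log Z$ is the function
\[
M(r)=\max_{|h|\le r}F(h),\qquad M(-r)=\min_{|h|\le r}F(h),\qquad r\ge0 .
\]
We need two entropy bounds. For every law $\pi$ on paths,
\begin{equation}\label{e.gibbs}
F(T_\delta h)\ge\langle h,\EE_\pi L_B^\delta\rangle-H(\pi|\nu).
\end{equation}
Next, let $B$ have law $\pi$, let $G$ be an independent standard normal vector in $\RR^d$, and let $\varphi\in H_0^1(0,1)$. Then
\begin{equation}\label{e.entshift}
H\big(\mathrm{Law}(B+\varphi G)\,\big|\,\nu\big)\le H(\pi|\nu)+\frac d2\int_0^1\dot\varphi^2 .
\end{equation}
Indeed, for fixed $G$ the Cameron--Martin formula gives the entropy $H(\pi|\nu)+G\cdot\EE_\pi\int\dot\varphi\,dB+\frac12|G|^2\int\dot\varphi^2$. We then average over $G$, using convexity of the entropy. We fix once and for all an exponent $\chi$ with $\frac12<\chi<\min(1,1/\alpha)$.

\begin{lemma}\label{l.M}
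$M$ is a convex increasing bijection of $\RR$. We have $M(r)=|f_1|r+O(r^2)$ for $|r|\le1$, with $|f_1|\asymp1$, and
\[
M(r)\asymp r+r^{4/(4-\alpha)},\qquad -M(-r)\asymp r\wedge r^{4/(4+\alpha)},\qquad r>0 .
\]
Consequently $J=M^{-1}$ is concave, $J^2\asymp\Psi$, and $\cI(t,x;y)=J(v)^2/(2\ve^2)$.
\end{lemma}

\begin{proof}
The expansion at $0$ follows from $\langle f_1,h\rangle\le F(h)\le e^{F(h)}-1$. On $[0,\infty)$, $M$ is a supremum of convex functions. On $(-\infty,0]$ it is the value of a convex minimization problem. Being differentiable at $0$, it is convex on $\RR$.

For $|x|\le\varrho$ we have $p_{\varrho^2}(x-\cdot)\ge c\,p_{\varrho^2/2}$, and so $p_{\varrho^2}*\gamma(x)\ge c\varrho^{-\alpha}$. Hence $h_\varrho(s,x)=C\varrho^\alpha p_{\varrho^2}(x)$ satisfies
\[
L(h_\varrho)\ge\int_0^1\one_{\{|B_s|\le\varrho\}}ds,\qquad |h_\varrho|\le C\varrho^{\alpha/2}.
\]
Taking $\varrho=1$ gives $|f_1|\ge c$. For $\varrho\le1$ we have $\nu(\sup_{s\le1/2}|B_s|\le\varrho)\ge e^{-C/\varrho^2}$. Thus $F(C\varrho^{-2}h_\varrho)\ge\varrho^{-2}$, which is the lower bound on $M(r)$ for large $r$. For large $\varrho$ we have $\nu(\sup_s|B_s|>\varrho)\le e^{-c\varrho^2}$. Thus $F(-\varrho^2h_\varrho)\le-c\varrho^2$, which is the lower bound on $-M(-r)$ for large $r$.

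By Cauchy--Schwarz, $2M(r)\le r^2/a+\log N(a)$. The choice $a=r^{2\theta/(1+\theta)}$ gives the upper bound on $M(r)$ for $r\ge1$. Finally let $\pi$ be the law of $B+\varrho\,(s(1-s))^\chi G$, with $B\sim\nu$. Then $H(\pi|\nu)\le C\varrho^2$ by \eqref{e.entshift}, and $|\EE_\pi L_B^\delta|\le C\varrho^{-\alpha/2}$ by \eqref{e.young}. So \eqref{e.gibbs} gives $-M(-r)\le C(r\varrho^{-\alpha/2}+\varrho^2)$, and we optimize in $\varrho$. The formula for $\cI$ holds because $u^h(t,x)=p_t*u_0(x)e^{F(\ve h)}$ after rescaling.
\end{proof}

Convexity and $M(2r)\le CM(r)$ give
\begin{equation}\label{e.doubling}
M(pr)\le\big(1+C(p-1)\big)M(r),\qquad r\ge0,\quad1\le p\le2 .
\end{equation}

We end this section with known facts on Gaussian measures.

\begin{lemma}\label{l.gauss}
Let $G$ be a standard normal vector in $\RR^m$. Let $f$ be convex, with $\EE e^{pf(G)}<\infty$ for all $p>0$. Let $\psi_f(z)$ be the quantile of order $\Phi(z)$ of $f=f(G)$.
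\begin{enumerate}[(i)]
\item $\psi_f$ is convex. In particular $\psi_f(0)\le\EE f\le\log\EE e^f$.
\item $\psi_f(-|h|)\le\psi_{f(\cdot+h)}(0)\le\psi_f(|h|)$ for every $h$.
\item $\psi_f(z)\le\log\EE\sup_{|h|\le z}e^{f(G+h)}$ for $z\ge0$.
\item $\log\EE e^{-pf}\le-p\,\EE f+\frac12p^2\var f$ for $p>0$. If $\EE e^f=1$ and $\EE e^{2f}\le e^V$, then $\log\EE e^{-pf}\le\frac12p(p+1)V$ and $\EE f\ge-V/2$.
\item If $\log\EE e^{-pf}\le pA+\frac12p^2\sigma^2$ for all $p>0$, then $\psi_f(-z)\ge-A-\sigma(z+2)$ for $z\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Ehrhard's inequality \cite{Eh} for the sublevel sets of $f$, followed by Jensen's inequality. Part (ii) is the shift inequality of \cite{KL}: translating a set by $h$ changes $\Phi^{-1}$ of its probability by at most $|h|$. For (iii), let $f^*=\sup_{|h|\le z}f(\cdot+h)$. The isoperimetric inequality \cite{Bo} gives $\psi_f(z)\le\psi_{f^*}(0)$, and (i) applies to $f^*$. The first claim in (iv) is \cite[Theorem 2]{WKC}. The second follows from the convexity of $p\mapsto p^{-1}\log\EE e^{pf}$ on $\RR$ \cite[Theorem 1]{WKC}, by extending the chord over $[1,2]$; compare \cite{LX}. Part (v) is Chernoff's bound together with $\Phi(-z)\ge\phi(z+1)>e^{-(z+2)^2/2}$.
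\end{proof}

These facts extend to the functionals used below by conditioning on finitely many coordinates and applying Fatou's lemma. In particular $Z>0$ almost surely, by (iv). We write $\psi(z)$ for the quantile of order $\Phi(z)$ of $\log Z$. This function is convex. By (i), (iv), (v) and Lemma \ref{l.N},
\begin{equation}\label{e.median}
-C\omega\le\psi(0)\le0 .
\end{equation}

\section{Right tail probability}\label{s.right}

Here we compare $\psi(r/\ve)$ with $M(r)$ for $r\ge0$. The upper bound rests on a mean-field estimate.

\begin{lemma}\label{l.mf}
For $r,\delta>0$ and $n\ge1$,
\[
\log\EE_{\nu^{\otimes n}}\exp\Big\{r\Big|\sum_{i=1}^nL^\delta_{B^i}\Big|\Big\}\le nM(r)+Cr\sqrt n\,\delta^{-\alpha/4}.
\]
\end{lemma}

\begin{proof}
The left side equals $r\,\EE_\Pi|\sum_iL^\delta_{B^i}|-H(\Pi|\nu^{\otimes n})$, where $\Pi$ is the corresponding Gibbs measure. Let $\pi_i$ be the conditional law of $B^i$ given $B^1,\dots,B^{i-1}$ under $\Pi$, and let $\mm_i=\EE_{\pi_i}L_B^\delta$. The vectors $L^\delta_{B^i}-\mm_i$ are martingale differences. So by \eqref{e.lip} the expected norm of their sum is at most $C\sqrt n\,\delta^{-\alpha/4}$. The chain rule gives $H(\Pi|\nu^{\otimes n})=\sum_i\EE_\Pi H(\pi_i|\nu)$. Finally $r|\mm_i|-H(\pi_i|\nu)\le M(r)$ by \eqref{e.gibbs}.
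\end{proof}

\begin{theorem}\label{t.rightq}
For every $\eta\in(0,1)$ and all $r\ge0$, $\ve>0$,
\[
|\psi(r/\ve)-M(r)|\le\eta\,(1+M(r))+C_\eta\,\omega .
\]
\end{theorem}

\begin{proof}
Put $\lambda=1+M(r)$. By Lemma \ref{l.M}, $r\le C\lambda^{1-\alpha/4}$. Let $1<p\le\sqrt2$.

\textbf{Lower bound.} Take $|h|\le r$ with $F(h)=M(r)$. Then $\EE Z_\ve(h)=e^{M(r)}$. By \eqref{e.Zm} and H\"older's inequality, $\EE Z_\ve(h)^2\le e^{2F(ph)/p}N(p'\ve^2)^{1/p'}$. With \eqref{e.doubling} and Lemma \ref{l.N} this gives
\[
V:=\log\frac{\EE Z_\ve(h)^2}{(\EE Z_\ve(h))^2}\le C(p-1)M(r)+C_p(\ve^2+\ve^{2/\theta}).
\]
By \eqref{e.shift} and Lemma \ref{l.gauss} (ii), (iv), (v), we have $\psi(r/\ve)\ge M(r)-V/2-2\sqrt V$. It remains to take $p$ close to $1$.

\textbf{Upper bound.} Let $\delta=\zeta/\lambda$ with $\zeta>0$ small, and set
\[
S_1=\sup_{|h|\le r}Z_\ve(pT_\delta h),\qquad S_2=\sup_{|h|\le r}Z_\ve(p'U_\delta h).
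\]
Lemma \ref{l.gauss} (iii), log-convexity and H\"older's inequality give
\[
\psi(r/\ve)\le\frac1p\log\EE S_1+\frac1{p'}\log\EE S_2 .
\]
By Cauchy--Schwarz in \eqref{e.series}, for every $a>0$,
\[
\EE S_2^2\le e^{p'^2r^2/a}\,\EE\sum_n\frac{a^n}{n!}|U_\delta^{\otimes n}X_n|^2=e^{p'^2r^2/a}N(aU_\delta^2+\ve^2)\le e^{p'^2r^2/a}N(2aU_\delta)^{1/2}N(2\ve^2)^{1/2}.
\]
Take $a=A\lambda^\theta$ with $A\ge1$. Since $r^2\le C\lambda^{1+\theta}$, Lemma \ref{l.N} yields
\begin{equation}\label{e.high}
\log\EE S_2\le C\lambda\big(p'^2/A+A^{1+1/\theta}\zeta^\theta\big)+C\omega .
\end{equation}
For $S_1$, raise \eqref{e.Zm} to the power $n$ and move the supremum inside the expectation over the $n$ paths. This gives
\[
\EE S_1^n\le\liminf_{m\to\infty}\EE_{\nu^{\otimes n}}\exp\Big\{pr\Big|\sum_iL^\delta_{B^i}\Big|+\ve^2\sum_{i<j}K_m(B^i,B^j)\Big\}.
\]
We separate the two terms by H\"older's inequality. The second contributes a factor at most $N(p'n^2\ve^2)$, and Lemma \ref{l.mf} applies to the first. Hence
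\[
\log\EE S_1\le M(p^2r)+C\lambda\,\zeta^{-\alpha/4}n^{-1/2}+C_{p,n}\,\omega .
\]
To finish, choose in this order $p$ close to $1$, $A$ large, $\zeta$ small and $n$ large, and use \eqref{e.doubling}.
\end{proof}

\section{Left tail probability}\label{s.left}

Fix $r>0$ and let $h$ minimize $F$ on the ball of radius $r$. Put
\[
\mm=\nabla F(h),\qquad d\pi=e^{L(h)-F(h)}d\nu,\qquad\lambda=1+|M(-r)|.
\]
Then $\EE_\pi L_B^\delta=T_\delta\mm$ and $H(\pi|\nu)=\langle\mm,h\rangle-F(h)$. Minimality gives $\langle\mm,h\rangle=-r|\mm|$. With Lemma \ref{l.M} we obtain
\begin{equation}\label{e.dual}
r|\mm|+H(\pi|\nu)=|M(-r)|,\qquad|\mm|\le C,\qquad r\le C\lambda^{1+\alpha/4}.
\end{equation}
Jensen's inequality with respect to $\pi$ would give the desired lower bound on $\log Z$ if the Wick correction were bounded. In general this correction is infinite. The next proposition is a substitute.

\begin{proposition}\label{p.neg}
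For every $\eta\in(0,1)$ and all $p>0$,
\[
\log\EE Z^{-p}\le p\big(H(\pi|\nu)+C\eta\lambda+C_\eta\omega\big)+\frac{p^2\ve^2}2\big(|\mm|+C\eta\lambda^{-\alpha/4}\big)^2 .
\]
\end{proposition}

\begin{proof}
We use four small numbers $\sigma,\zeta,\zeta',\tau_*$, chosen in this order. The first three depend only on $\eta$ and on the constants in the Convention. The last one may depend on all parameters. Put $\delta=\zeta\lambda$.

\emph{Step 1: a larger noise.} For $\delta'>0$ let $Z^{(\delta')}=\EE_\nu\exp\{\ve W(L_B^{\delta'})-\frac{\ve^2}2|L_B^{\delta'}|^2\}$. Its chaos expansion is \eqref{e.chaos} with $T_{\delta'}^{\otimes n}f_n$ in place of $f_n$, so $Z^{(\delta')}\to Z$ in $L^2$. By Fatou's lemma it suffices to prove the bound for $Z^{(\delta')}$.

Let $W_*$ be an independent noise which is white in time and has the finite spectral measure
\[
\mu_*(d\xi)=C_0\,e^{-\delta'|\xi|^2}(1-e^{-\delta|\xi|^2})\,\mu(d\xi).
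\]
Consider the Gaussian process $\mathcal X(B)=W(L_B^\delta)+\int_0^1W_*(ds,B_s)$. By \eqref{e.young}, its covariance dominates that of $W(L_B^{\delta'})$ as a quadratic form. So $\mathcal X$ has the law of $W(L_B^{\delta'})$ plus an independent centered Gaussian process. By the conditional Jensen inequality,
\[
\EE(Z^{(\delta')})^{-p}\le\EE\tilde Z^{-p},\qquad\tilde Z=\EE_\nu\exp\Big\{\ve\mathcal X(B)-\frac{\ve^2}2\var\mathcal X(B)\Big\}.
\]

\emph{Step 2: Jensen's inequality on a grid.} Put
\[
\varphi_0(s)=\sqrt{\eta\sigma}\,\min\Big(\frac s\sigma,\frac{1-s}\sigma,1\Big)^\chi .
\]
Then $\int_0^1\dot\varphi_0^2=C\eta$ and $\int_0^\sigma\varphi_0^{-\alpha}=C\eta^{-\alpha/2}\sigma^\theta$. We choose a power of two $\sigma\le\frac14$ such that the last integral is at most $\eta^2$.

Let $\zeta'\le\sigma$, and let $\tau$ be the largest power of two not exceeding $\zeta'/(1+\ve^{2/\theta})$. Partition $[0,1]$ by the multiples of $\tau$ and by the points $2^{-j}\tau$ and $1-2^{-j}\tau$, $1\le j\le j_*$. Call the intervals $\Delta_i$ and their lengths $\tau_i$. The two extreme intervals have length $\tau_*=2^{-j_*}\tau$. Uniformly in $j_*$,
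\begin{equation}\label{e.mesh}
\ve^2\tau^\theta\le\zeta'^\theta,\qquad\sum_i\tau_i^2\le\zeta',\qquad\ve^2\sum_i\tau_i^\theta\le C\ve^2\tau^{\theta-1}\le C_{\zeta'}\,\omega .
\end{equation}
A bar denotes linear interpolation on this grid. Put $\varphi=\bar\varphi_0$. Then $\int\dot\varphi^2\le C\eta$, and $\varphi\ge\varphi_0/2$ outside the two extreme intervals.

Let $X=\bar B+\sqrt\lambda\,\varphi G$, with $B\sim\pi$ and $G$ as in \eqref{e.entshift}. The entropy of the law of $X$ relative to the $\nu$-law of $\bar B$ is at most $H(\pi|\nu)+C\eta\lambda$. Under $\nu$, the path $B-\bar B$ is independent of $\bar B$ and consists of independent Brownian bridges over the $\Delta_i$. In this proof $b$ denotes a path with this law, independent of $X$. The event $E_i=\{\sup_{\Delta_i}|b|\le\tau_i^{1/4}\}$ fails with probability at most $C\tau_i^2$. Define
\[
\cE_i=\one_{E_i}\exp\Big\{\ve\int_{\Delta_i}W_*(ds,X_s+b_s)-\frac{\ve^2}2\tau_i\mu_*(\RR^d)\Big\},\qquad z_i=\EE_b\,\cE_i,
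\]
\[
Y=\EE_X\sum_i\log z_i,\qquad\tilde\mm=\EE_X\EE_b\Big[L^\delta_{X+b}\prod_i\frac{\cE_i}{z_i}\Big].
\]
Both $Y$ and $\tilde\mm$ depend only on $W_*$. Insert the indicators of the $E_i$ in $\tilde Z$. Apply Jensen's inequality under the law of $b$ weighted by $\prod_i\cE_i/z_i$, and then the entropy inequality in $X$. With \eqref{e.lip} we obtain
\begin{equation}\label{e.jensen}
\log\tilde Z\ge-H(\pi|\nu)-C\eta\lambda-C\ve^2\zeta^{-\alpha/2}+Y+\ve W(\tilde\mm).
\end{equation}

\emph{Step 3: the norm of $\tilde\mm$.} Let $\mm'=\EE L^\delta_{B+\sqrt\lambda\varphi G}$, with $B\sim\pi$. Since $\EE_\nu\exp\{\|B-\bar B\|_{L^2}^2/\tau\}\le2^{d/2}$, the entropy inequality gives $\EE_\pi\|B-\bar B\|_{L^2}^2\le C\tau\lambda$. Also $|b|\le\tau^{1/4}$ on $\bigcap_iE_i$. So by \eqref{e.lip},
\[
|\tilde\mm-\mm'|\le C\delta^{-1/2-\alpha/4}\big(\tau^{1/4}+\sqrt{\tau\lambda}\big)\le C_\zeta\,\zeta'^{1/4}\lambda^{-\alpha/4}.
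\]
For $s\in[\sigma,1-\sigma]$, $\mm'$ coincides with the nonnegative function $T_{\delta+\lambda\eta\sigma}\mm$. As $\gamma_0,\gamma\ge0$, this part of $\mm'$ has norm at most $|\mm|$. By \eqref{e.young}, the squared norm of the remaining part is at most
\[
2C_0\int_0^\sigma\Gamma\big(2\delta+2\lambda\varphi(s)^2\big)ds\le C\eta^2\lambda^{-\alpha/2}+C\tau_*\delta^{-\alpha/2}.
\]
Thus, once $\zeta'$ and $\tau_*$ are small, we have the deterministic bound
\begin{equation}\label{e.mtilde}
|\tilde\mm|\le|\mm|+C\eta\lambda^{-\alpha/4}.
\end{equation}

\emph{Step 4: mean and variance of $Y$.} For $s\in\Delta_i$ let $A_s=\EE_b[\cE_i\,|\,b_s]$. As $W_*$ is white in time, its law is invariant under time-dependent translations of space. So without the indicator, $z_i$ has the law of a variable \eqref{e.chaos} for a Dirac datum and a time interval of length $\tau_i$. Without the indicator, and given $b_s$, the variable $A_s$ is a product of two independent variables of this kind.

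Since $\mu_*\le C_0\mu$, Lemma \ref{l.N}, applied to a noise which is white in time, bounds the second moments of these variables by $\exp(C\ve^2\tau_i^\theta)$. By hypercontractivity and \eqref{e.mesh}, their eighth moments are at most $C$. Restoring the indicator decreases them, by at most $C\tau_i^2$ in mean. Lemma \ref{l.gauss} (iv) now gives
\[
\|1/z_i\|_4\le C,\qquad\EE\log z_i\ge-C(\ve^2\tau_i^\theta+\tau_i^2).
\]
By interpolation, $A_s$ and $z_i$ tend to $1$ in $L^4$ as $\zeta'\to0$, uniformly in all other parameters. Therefore
\begin{equation}\label{e.EY}
\EE Y\ge-C\zeta'-C_{\zeta'}\,\omega,\qquad\Upsilon:=\sup_{X,\,i,\,s\in\Delta_i}\EE\,\EE_b\Big(\frac{A_s}{z_i}-1\Big)^2\longrightarrow0\quad\text{as }\zeta'\to0 .
\end{equation}

The variable $Y$ is a convex Lipschitz function of $W_*$. The Gaussian Poincar\'e inequality gives
\[
\var Y\le\ve^2\,\EE\int_0^1\!\!\int|\hat n_s|^2d\mu_*\,ds,\qquad n_s(dx)=\EE_X\EE_b\Big[\frac{A_s}{z_i};\ X_s+b_s\in dx\Big]\quad(s\in\Delta_i).
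\]
Let $n_s^0$ be the law of $X_s+b_s$. It is the convolution of $p_{\lambda\varphi(s)^2}$ with a probability measure, so
\[
\int|\hat n_s^0|^2d\mu_*\le C_0\int e^{-\lambda\varphi^2|\xi|^2}\big(1\wedge\zeta\lambda|\xi|^2\big)\mu(d\xi)\le C(\lambda\varphi^2)^{-\alpha/2}\big(1\wedge\zeta\varphi^{-2}\big).
\]
By Jensen's inequality, $n_s-n_s^0=w\,n_s^0$ for a function $w$ with $\EE\int w^2dn^0_s\le\Upsilon$. Using $\gamma\ge0$ and $2w(x)w(x')\le w(x)^2+w(x')^2$, we get
\[
\int|\hat n_s-\hat n_s^0|^2d\mu_*\le C_0\iint p_{2\delta'}*\gamma(x-x')\,w(x)w(x')\,n_s^0(dx)n_s^0(dx')\le C_0\,\Gamma(\lambda\varphi^2)\int w^2dn_s^0 .
\]
On the two extreme intervals we simply use $|\hat n_s|\le1$. Altogether,
\[
\var Y\le C\ve^2\lambda^{-\alpha/2}\int_0^1\varphi_0^{-\alpha}\Big[\big(1\wedge\zeta\varphi_0^{-2}\big)+\Upsilon\Big]ds+2\ve^2\tau_*\mu_*(\RR^d).
\]
The function $\varphi_0^{-\alpha}$ is integrable. So we can choose $\zeta$, then $\zeta'\le\eta$, then $\tau_*$, so that \eqref{e.mtilde} holds and $\var Y\le\ve^2\eta^2\lambda^{-\alpha/2}$.

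To conclude, insert \eqref{e.jensen} in $\EE\tilde Z^{-p}$ and integrate first over $W$, using \eqref{e.mtilde}. Then bound $\EE e^{-pY}$ by the first inequality of Lemma \ref{l.gauss} (iv) and by \eqref{e.EY}.
\end{proof}

\begin{theorem}\label{t.leftq}
For every $\eta\in(0,1)$ and all $r,\ve>0$,
\[
M(-r)-\eta\,\big(1+|M(-r)|\big)-C_\eta\,\omega\le\psi(-r/\ve)\le M(-r).
\]
\end{theorem}

\begin{proof}
Lemma \ref{l.gauss} (i), (ii) and \eqref{e.shift} give $\psi(-r/\ve)\le\log\EE Z_\ve(h)=M(-r)$. Proposition \ref{p.neg} and Lemma \ref{l.gauss} (v) give
\[
\psi(-r/\ve)\ge-H(\pi|\nu)-C\eta\lambda-C_\eta\omega-(r+2\ve)\big(|\mm|+C\eta\lambda^{-\alpha/4}\big).
\]
By \eqref{e.dual} the right side is at least $M(-r)-C\eta\lambda-C_\eta\omega$. Now rename $\eta$.
\end{proof}

\section{Tails of the density}\label{s.density}

We keep the notation \eqref{e.notation} and the function $\Psi$ of \eqref{e.intro2}.

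\subsection{Both tails, uniformly in time}

\begin{proposition}\label{p.quantile}
For every $\eta\in(0,1)$ and all $r\in\RR$, $\ve>0$,
\[
|\psi(r/\ve)-M(r)|\le\eta|M(r)|+C_\eta\,\omega .
\]
\end{proposition}

\begin{proof}
Fix $r_0\in(0,1)$, and apply Theorems \ref{t.rightq} and \ref{t.leftq} with $\eta=r_0^2$. For $|r|\ge r_0$ the error is at most $Cr_0|M(r)|+C_{r_0}\omega$. For $0<|r|<r_0$, convexity places the slope $(\psi(r/\ve)-\psi(0))/r$ between its values at $r=\pm r_0$. By \eqref{e.median} and Lemma \ref{l.M}, these values differ from $|f_1|$ by at most $Cr_0+C_{r_0}\omega$. So the error is again at most $Cr_0|M(r)|+C_{r_0}\omega$.
\end{proof}

Hence $\psi$ is a convex increasing bijection of $\RR$. Its inverse $g$ is concave, and $P(\log Z\le v)=\Phi(g(v))$. It follows that $\log Z$ has a density $q$ and that $u(t,x)$ has a density $\rho$, given by
\begin{equation}\label{e.density}
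y\,\rho(t,x;y)=q(v)=\phi(g(v))\,g'(v)>0,\qquad y>0 .
\end{equation}
Here $g'$ is the right derivative. We always use this version of $\rho$. It coincides with the continuous version whenever one exists.

\begin{theorem}\label{t.main}
Assume Hypotheses \ref{h.noise} and \ref{h.data}. Then $\cI(t,x;y)\asymp\Psi(v)/\ve^2$, and the following hold.
\begin{enumerate}[(i)]
\item For every $\eta>0$ there is a constant $\Lambda$, depending only on $\eta,d,\alpha_0,\alpha,C_0,C_1$, such that
\[
\frac1{\ve y}\,e^{-(1+\eta)\cI(t,x;y)}\le\rho(t,x;y)\le\frac1{\ve y}\,e^{-(1-\eta)\cI(t,x;y)}\qquad\text{whenever }|v|\ge\Lambda\omega .
\]
The same bounds, without the factor $1/(\ve y)$, hold for $P(u(t,x)\ge y)$ if $v\ge\Lambda\omega$, and for $P(u(t,x)\le y)$ if $v\le-\Lambda\omega$.
\item For every $\ve_0>0$ there are constants $c,C$, which may also depend on $\ve_0$, such that
\[
\frac c{\ve y}\,e^{-C\Psi(v)/\ve^2}\le\rho(t,x;y)\le\frac C{\ve y}\,e^{-c\Psi(v)/\ve^2}\qquad\text{for all }y>0\text{ and }\ve\le\ve_0 .
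\]
\end{enumerate}
\end{theorem}

\begin{proof}
The order of $\cI$ is given by Lemma \ref{l.M}. Below, $o(1)$ refers to $|v|/\omega\to\infty$ and is uniform. Proposition \ref{p.quantile} with $r=\ve g(v)$ gives $M(\ve g(v))=(1+o(1))v$. Concavity and $J(2v)\asymp J(v)$ imply $|v|J'(v)\le C|J(v)|$. Therefore
\begin{equation}\label{e.g}
g(v)=(1+o(1))\,J(v)/\ve .
\end{equation}
By Lemma \ref{l.M} there is a constant $K>2$ with $|J(Kv)|\ge4|J(v)|$ for all $v$. By concavity, $g'(v)$ lies between the slopes of the chords of $g$ from $v/K$ to $v$ and from $v$ to $Kv$. So \eqref{e.g} gives
\begin{equation}\label{e.gprime}
\ve g'(v)\asymp J(v)/v\qquad\text{for }|v|\ge C\omega .
\end{equation}
Inserting these estimates in \eqref{e.density}, we find
\[
\log(\ve q(v))=-(1+o(1))\,\cI+O(1+|v|).
\]
If $|v|\le1$, then $\cI\ge c(v/\omega)^2$. If $|v|\ge1$, then $\cI\ge c|v|^{1+\theta}/\ve^2\ge c|v|(|v|/\omega)^\theta$. In both cases $1+|v|=o(\cI)$. This proves (i) for the density. The statement on probabilities follows from \eqref{e.g}.

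For (ii), apply (i) with $\eta=\frac12$ and a large $\Lambda$. It remains to treat $|v|\le\Lambda\omega$, where now $\omega\asymp\ve$. At $v=\pm\Lambda\omega$, \eqref{e.g} and \eqref{e.gprime} give $|g|\le C$ and $\ve g'\asymp1$. Both $g$ and $g'$ are monotone, so the same bounds hold in between. There we have $\ve q\asymp1$ and $\Psi(v)\le C\ve^2$.
\end{proof}

\begin{remark}\label{r.range}
(i) The scale $\omega$ cannot be lowered in general. For $\ve\le1$, the typical values of $\log Z$ are of order $\ve\asymp\omega$. For large $\ve$, take space-time white noise, $\ell=1$ and $u_0=\delta_x$. Then $\omega\asymp t$, and $t^{-1}\log Z\to-1/24$ in probability as $t\to\infty$ \cite{ACQ}. At this typical value $\cI\asymp t^2$, so \eqref{e.intro1} fails there.

(ii) For fixed $(t,x)$ and $y\to0+$, the theorem gives $\log\rho(t,x;y)\sim\log P(u(t,x)\le y)\sim-\cI(t,x;y)$, which is of order $|\log y|^{(4+\alpha)/2}$. For space-time white noise with $\ell=1$ and $u_0=1$, combining this with \cite[Theorem 1.2]{Pu} gives $\log\rho\sim-\frac{8\sqrt2}{15\pi}t^{-1/2}|\log y|^{5/2}$.
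\end{remark}

\subsection{The right tail constant}

Let $\mathcal A$ be the set of functions $w$ on $[0,1]\times\RR^d$ with $\int w(s,x)^2dx=1$ for every $s$ and $\mathcal D(w):=\frac12\int_0^1\!\int|\nabla_xw|^2<\infty$. With the rescaled covariances, put
\[
\cM=\sup_{w\in\mathcal A}\Big\{\Big(\int w^2\,Q(w^2)\Big)^{1/2}-\mathcal D(w)\Big\}.
\]
This number does not depend on $u_0$, $x$ or $\ell$. If $\gamma_0$ and $\gamma$ are homogeneous, it does not depend on $t$ either.

\begin{theorem}\label{t.right}
Suppose that $\gamma(cx)=c^{-\alpha}\gamma(x)$ for all $c>0$. Then $0<\cM<\infty$, and for every $u_0$ and every fixed $(t,x)$,
\[
\lim_{y\to\infty}\frac{\log\rho(t,x;y)}{(\log y)^{(4-\alpha)/2}}=-c_*,\qquad c_*=\frac{\cM^{-(4-\alpha)/2}}{2\ell^2t^\kappa}.
\]
Moreover, as $y\to\infty$,
\[
\rho(t,x;y)\sim\frac{4-\alpha}2\,c_*\,\frac{(\log y)^{\theta}}y\,P(u(t,x)\ge y).
\]
\end{theorem}

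\begin{proof}
Let $r=\lambda^{1-\alpha/4}$. It suffices to show that $M(r)/\lambda\to\cM$ as $\lambda\to\infty$. Indeed, Lemma \ref{l.M} then gives $0<\cM<\infty$, and Theorem \ref{t.main} gives the limit. By \eqref{e.g} we also get $g(v)\sim\ve^{-1}(v/\cM)^{1-\alpha/4}$. This equivalence can be differentiated because $g$ is concave. The last claim follows, since $q/\Phi(-g)\sim gg'$.

We use the eigenvalue method, as in \cite{CHSX}. For a potential $V$, let $\Lambda_V(s)$ be the top of the spectrum of $\frac12\Delta+V(s,\cdot)$. By dilation in $x$, we have $\sup_{w\in\mathcal A}\{r|w^2|-\mathcal D(w)\}=\lambda\cM$.

\textbf{Upper bound.} Let $h$ be smooth and compactly supported, with $|h|\le r$. Fix $1<p\le\sqrt2$ and $\eta>0$. The proof of \eqref{e.high}, with $\ve=0$, gives $F(p'U_\delta h)\le\eta\lambda$ for $\delta=\zeta/\lambda$ and $\zeta$ small. So $F(h)\le F(pT_\delta h)/p+\eta\lambda$.

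Put $V=pQT_\delta h$. By \eqref{e.young}, the integral of $V$ along any measurable path, over a time interval of length $\sigma$, is at most $C_\zeta\lambda\sqrt\sigma$ in absolute value. Condition on $B_1$. This replaces $V$ by $V(s,x+sB_1)$ and leaves $\Lambda_V$ unchanged. The $L^2$ bound for the propagator between the times $\sigma$ and $1-\sigma$ gives
\[
F(pT_\delta h)\le C_\zeta\lambda\sqrt\sigma+\log\frac{\|p_\sigma\|_2^2}{p_1(0)}+\int_\sigma^{1-\sigma}\Lambda_V(s)ds .
\]
Since $\Lambda_V(s)\ge\inf_xV(s,x)$, extending the last integral to $[0,1]$ costs at most $C_\zeta\lambda\sqrt\sigma$. Moreover
\[
\int_0^1\Lambda_V(s)ds=\sup_{w\in\mathcal A}\big\{\langle pT_\delta h,w^2\rangle-\mathcal D(w)\big\}\le p^{4/(4-\alpha)}\lambda\cM .
\]
Take the supremum over $h$. Then let $\lambda\to\infty$, $\sigma\to0$, $\eta\to0$ and $p\to1$, in this order.

\textbf{Lower bound.} Let $h$ be smooth and compactly supported, with $|h|\le1$, and put $V=Qh$. A dilation $h_\lambda$ of $h$ satisfies $|h_\lambda|\le r$ and $Qh_\lambda(s,x)=\lambda V(s,\sqrt\lambda x)$. Fix a large ball $D$ and a large integer $1/\sigma$. In $F(h_\lambda)$, restrict to the paths for which $\sqrt\lambda B$ stays in $D$ up to time $1-\sigma$. On this event, the density of the law of $B|_{[0,1-\sigma]}$ with respect to Wiener measure is bounded below, uniformly in $\lambda\ge1$.

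Freeze $V$ at the times $i\sigma$. Between points of the unit ball, the Dirichlet heat kernel of $\frac12\Delta+V(i\sigma,\cdot)$ on $D$ at time $\lambda\sigma$ is at least $\exp\{\lambda\sigma\Lambda_V^D(i\sigma)-o(\lambda)\}$, where $\Lambda^D_V$ is the principal eigenvalue. Apply the Markov property and let $\lambda\to\infty$, $\sigma\to0$ and $D\uparrow\RR^d$. This gives
\[
\liminf_{\lambda\to\infty}\frac{M(r)}\lambda\ge\int_0^1\Lambda_V(s)ds\ge\int w^2\,Qh-\mathcal D(w)\qquad\text{for all }w\in\mathcal A .
\]
It remains to take the supremum over $h$ and $w$.
\end{proof}

\begin{remark}
For space-time white noise, the identity $\sup_{\|w\|_2=1}\{a\int w^4-\frac12\int w'^2\}=a^2/6$ (see \cite{XC16}) gives $\cM=\frac38(\frac43)^{1/3}$. With $\ell=1$ we obtain $\log\rho(t,x;y)\sim-\frac{4\sqrt2}3t^{-1/2}(\log y)^{3/2}$ for every initial datum.
\end{remark}

\subsection{Small time and weak noise}

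We now fix $y>0$ and let $\ve\to0$ in one of two ways:
\begin{enumerate}[(a)]
\item $t\to0$, with $\ell$ fixed, $u_0$ constant, and $\gamma_0,\gamma$ homogeneous;
\item $\ell\to0$, with $(t,x)$ fixed and no further assumption.
\end{enumerate}
In both cases $F$ and $v$ do not depend on $\ve$, and constants in this subsection may depend on them.

Let $h_0$ minimize $|h|$ subject to $F(h)=v$, and put $\mm=\nabla F(h_0)$. This vector is the occupation density of the law $e^{L(h_0)-v}d\nu$, which is equivalent to $\nu$. So $\mm>0$ almost everywhere on $(0,1)\times\RR^d$. Since $\gamma_0,\gamma\ge0$, we have $L(\mm)>0$ $\nu$-almost surely. Put $e=\mm/|\mm|$. By Lagrange's rule, $h_0=a\mm$ for some real $a$. Let $\mathsf C$ be the compression of $\nabla^2F(h_0)$ to $e^\perp$. We call the level $v$ \emph{regular} if $h_0$ is unique and $1-a\mathsf C$ is positive definite. The Carleman--Fredholm determinant is denoted by $\det_2$.

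\begin{theorem}\label{t.small}
In each of the cases (a) and (b), and for every $y>0$, there are a constant $A>0$, a rational number $\varsigma\ge1$ and an integer $j\ge0$ such that
\begin{equation}\label{e.equiv}
\rho(t,x;y)\sim A\,\ve^{-\varsigma}|\log\ve|^j\,e^{-J(v)^2/(2\ve^2)}\qquad\text{as }\ve\to0 .
\end{equation}
There is a $v_*>0$ such that every $v<v_*$ is regular. At a regular level,
\begin{equation}\label{e.regular}
\rho(t,x;y)\sim\frac{\exp\big\{-\frac a2\big(|\mm|^2+\partial_e^2F(h_0)\big)\big\}}{\ve y\,|\mm|\sqrt{2\pi\det_2(1-a\mathsf C)}}\;e^{-J(v)^2/(2\ve^2)} .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: reduction of the action to finite dimension.} Since $L(e)>0$, we have $\partial_eF>0$, and $\xi\mapsto F(k+\xi e)$ is a bijection of $\RR$. For $k\in e^\perp$ let $\Xi_0(k)$ be the solution $\xi$ of $F(k+\xi e)=v$, and put $\Theta_0=\frac12\Xi_0^2$. These functions are analytic, and they are weakly continuous on bounded sets. On a bounded set, the gradients of $\Theta_0$ form a relatively compact set of vectors. Its Hessians form a relatively compact set of compact operators.

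Put $R=|J(v)|+1$. By the compactness just noted, we can choose a subspace $E\subset e^\perp$ of finite dimension $n\ge1$ such that
\begin{equation}\label{e.quarter}
|P'\nabla\Theta_0(k)|\le\tfrac14,\qquad\|P'\nabla^2\Theta_0(k)P'\|\le\tfrac14\qquad\text{for }|k|\le5R .
\end{equation}
Here $P'$ is the projection on $\cH'=(E\oplus\RR e)^\perp$. For $z\in E$ with $|z|<2R$, the equation $k'=-P'\nabla\Theta_0(z+k')$ has a unique solution $k'(z)$ in the unit ball of $\cH'$. This solution is analytic in $z$ and has norm at most $\frac14$. It minimizes the strictly convex function $\Theta_0(z+k')+\frac12|k'|^2$ over $|k'|\le R$. Put
\[
k(z)=z+k'(z),\qquad S(z)=\Theta_0(k(z))+\tfrac12|k(z)|^2 .
\]
Then $\min_{|z|\le R}S=\frac12J(v)^2$. The minimizers of $S$ correspond bijectively to those of $|h|$ on $\{F=v\}$. The point $z=0$ corresponds to $h_0$, and $k(0)=0$.

\emph{Step 2: a localized density.} Split $W=G_0e+G+W'$ into its independent components along $e$, $E$ and $\cH'$. By Lemma \ref{l.entire}, $Z_\ve(\cdot\,;W')$ tends to $e^F$ as $\ve\to0$, with all derivatives, uniformly on bounded sets. Consider the equation
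\[
\log Z_\ve(k+\xi e;W')=v'.
\]
Its left side is nondecreasing in $\xi$. By the implicit function theorem, for almost every $W'$ it has a unique solution $\xi=\Xi_\ve(k,v')$ when $|\ve|$ is small, $|k|\le5R$ and $|v'-v|\le1$. This solution is smooth in $(\ve,k,v')$. Put $\Theta_\ve=\frac12\Xi_\ve^2$. We omit $v'$ when it equals $v$.

Choose constants $\ve_0,C$ and a compact set $\mathcal G$ with $P(W'\in\mathcal G)\ge\frac12$, on which the following holds for $|\ve|\le\ve_0$. The function $\Xi$ and its derivatives of order at most three are bounded by $C$, and $\partial_{v'}\Xi\ge1/C$. Let
\[
D=D(W')=\inf\{|h|:\ h\in\cH',\ W'-h\in\mathcal G\}.
\]
The isoperimetric inequality \cite{Bo} gives $P(D>s)\le\Phi(-s)$, so $\EE e^{D^2/4}<\infty$. By \eqref{e.shift},
\begin{equation}\label{e.Xishift}
\Xi_\ve(k,v';W')=\Xi_\ve(k+\ve h,v';W'-h),\qquad h\in\cH' .
\end{equation}

Let $\mathcal O=\{|G|\le R/\ve,\ D\le R/\ve\}$. For small $\ve$,
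\begin{equation}\label{e.bad}
P(\mathcal O^c)\le\exp\big\{-\big(\tfrac12J(v)^2+c\big)/\ve^2\big\}.
\end{equation}
We have $Z=Z_\ve(\ve G+\ve G_0e;W')$. So on $\mathcal O$, the inequality $\log Z\le v'$ is equivalent to $\ve G_0\le\Xi_\ve(\ve G,v')$. Hence the measure $P(\log Z\in\cdot\,;\mathcal O)$ has, near $v$, the density
\begin{equation}\label{e.qtilde}
\tilde q(v')=(2\pi\ve^2)^{-\frac{n+1}2}\int_{|z|\le R}e^{-|z|^2/(2\ve^2)}\,\EE\Big[\one_{\{D\le R/\ve\}}\,\partial_{v'}\Xi_\ve(z,v')\,e^{-\Theta_\ve(z,v')/\ve^2}\Big]dz .
\end{equation}
By \eqref{e.Xishift}, $\tilde q(v')=(1+O(\ve))\tilde q(v)$ for $|v'-v|\le\ve^3$.

\emph{Step 3: Laplace's method.} At $\ve=0$ we have $\partial_\ve\log Z_\ve(h;W')=W(P'\nabla F(h))$. Therefore
\[
\partial_\ve\Theta_\ve(k(z))\big|_{\ve=0}=W\big(P'\nabla\Theta_0(k(z))\big)=-W(k'(z)).
\]
Translate $W'$ by $k'(z)/\ve$ in \eqref{e.qtilde}. The Cameron--Martin formula gives
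\[
\tilde q(v)=(2\pi\ve^2)^{-\frac{n+1}2}\int_{|z|\le R}A_\ve(z)\,e^{-S(z)/\ve^2}dz,\qquad
A_\ve(z)=\EE\Big[\one_{\{D(W'+k'(z)/\ve)\le R/\ve\}}\,\partial_{v'}\Xi_\ve(k(z))\,e^{-\mathcal R_\ve(z)}\Big],
\]
where
\[
\mathcal R_\ve(z)=\ve^{-2}\Big(\Theta_\ve-\Theta_0-\ve\,\partial_\ve\Theta_\ve\big|_{\ve=0}\Big)(k(z)).
\]
Almost surely, and uniformly in $z$, the indicator tends to $1$ and $\mathcal R_\ve(z)$ tends to $\mathcal R_0(z)=\frac12\partial_\ve^2\Theta_\ve(k(z))|_{\ve=0}$.

To dominate the integrand, suppose that the indicator equals $1$. Then $W'-h\in\mathcal G$ for some $h\in\cH'$ with $|h|\le D+1\le2R/\ve$. By \eqref{e.Xishift} and \eqref{e.quarter}, the second derivative of $\ve'\mapsto\Theta_{\ve'}(k(z))$ on $[0,\ve]$ is bounded by $C+C|h|+(\frac14+C\ve)|h|^2$. Thus $|\mathcal R_\ve|\le C+D^2/4$ for small $\ve$. By dominated convergence, $A_\ve$ converges uniformly to the positive continuous function
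\[
A_0(z)=\partial_{v'}\Xi_0(k(z))\,\EE e^{-\mathcal R_0(z)}.
\]

We use the following consequence of resolution of singularities \cite[Proposition 2.5 and Theorem 2.10]{Lin}. Let $S$ be analytic and nonconstant near a closed ball. Then there are a rational $\varsigma'>0$ and an integer $j\ge0$ such that, for every smooth positive $\tilde A$, the integral of $\tilde Ae^{-(S-\min S)/\ve^2}$ over the ball is equivalent to a positive multiple of $\ve^{\varsigma'}|\log\ve|^j$. This extends to continuous positive amplitudes, by uniform approximation from above and below. Our $S$ is nonconstant, because $S\ge R^2/2$ on $|z|=R$. Also $\varsigma'\le n$, because $S(z)-S(0)\le C|z|^2$. So $\tilde q(v)$ has an equivalent of the form \eqref{e.equiv}, with $\varsigma=n+1-\varsigma'$.

\emph{Step 4: removal of the localization.} By \eqref{e.bad}, $P(\mathcal O^c)=o(\ve^3\tilde q(v))$. So the averages of $q$ over $[v-\ve^3,v]$ and over $[v,v+\ve^3]$ are both equivalent to $\tilde q(v)$. On these intervals $|g|+g'\le C/\ve$, by \eqref{e.g}, \eqref{e.gprime} and monotonicity. Hence $\phi(g)$ is constant there up to a factor $1+O(\ve)$. Since $q=\phi(g)g'$ and $g'$ is monotone, $q(v)$ lies between the two averages up to such a factor. Thus $q(v)\sim\tilde q(v)$, which proves \eqref{e.equiv}.

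\emph{Step 5: regular levels.} We have $\nabla^2\Theta_0(0)=-a\mathsf C$. So $\nabla^2S(0)$ is the Schur complement of the block $1-aP'\mathsf CP'$ in $1-a\mathsf C$, and
\[
\det\nolimits_2(1-a\mathsf C)=\det\nolimits_2(1-aP'\mathsf CP')\,\det\nabla^2S(0)\;e^{a\operatorname{tr}_E\mathsf C}.
\]
At a regular level, $0$ is the only minimizer of $S$ and it is non-degenerate. The classical Laplace formula gives
\[
q(v)\sim A_0(0)\,\big(2\pi\ve^2\det\nabla^2S(0)\big)^{-1/2}e^{-S(0)/\ve^2}.
\]
By \eqref{e.series} and $P'\mm=0$, we have $\log Z_\ve(h_0;W')=v+\frac12\ve^2Y+O(\ve^3)$, where
\[
Y=I_2(P'\mathsf CP')-\operatorname{tr}_E\mathsf C-\partial_e^2F(h_0)-|\mm|^2 .
\]
Hence $\Xi_\ve(0)=a|\mm|-\ve^2Y/(2|\mm|)+O(\ve^3)$ and $A_0(0)=|\mm|^{-1}\EE e^{aY/2}$. Formula \eqref{e.regular} now follows from
\[
\EE\exp\big\{\tfrac a2I_2(P'\mathsf CP')\big\}=\det\nolimits_2(1-aP'\mathsf CP')^{-1/2}.
\]

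If $v\le0$, then $h_0$ is the projection of $0$ on the convex set $\{F\le v\}$. So it is unique and $a\le0$. Since $\mathsf C\ge0$, the level is regular. If $v>0$, convexity gives $a|\mm|^2\ge v>0$. So $h_0$ is a fixed point of $h\mapsto J(v)\nabla F(h)/|\nabla F(h)|$. For small $v$ this map is a contraction of the ball of radius $J(v)$, and $a=J(v)/|\mm|$ is small. Such levels are therefore regular too.
\end{proof}

\begin{remark}
On the logarithmic scale, the small-time limit does not need constant data. Let $\gamma_0,\gamma$ be homogeneous and $\ell=1$. Let $u_0$ be a bounded function which is continuous and positive at $x$. The density of $\nu$ with respect to Wiener measure is $u_0(x+\sqrt tB_1)/p_t*u_0(x)$, which tends to $1$ in $L^2$ as $t\to0$. So $F$ converges uniformly on balls, and $J$ converges locally uniformly to the function $J_1$ associated with $u_0=1$. Theorem \ref{t.main} then gives
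\[
\lim_{t\to0+}t^\kappa\log\rho(t,x;y)=-\frac12J_1\Big(\log\frac y{u_0(x)}\Big)^2\qquad\text{for every }y>0 .
\]
Together with Theorem \ref{t.right}, this turns both pairs of bounds in \cite[Remark 6.2]{HL} into limits when the covariances are homogeneous.
\end{remark}

\end{document}
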